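\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

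\title{\bf A short proof of the convergence of local statistics\\ of Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Landon and Yau on Dyson Brownian motion with deterministic initial data. If the initial density of states is of order one on all scales above $\ell$ in a window of size $G$, then at times $\ell\ll T\ll G$ the individual gaps and the averaged correlation functions in that window are those of the GOE. The proof rests on one inequality: along a characteristic, the variance of the linearized flow, weighted by the square of the Poisson kernel, is a supermartingale up to a negligible factor. No level repulsion, finite speed of propagation, maximum principle or parabolic regularity theorem is used. The rigidity estimate that we need is proved here, by the same characteristics.
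\end{abstract}

\section{Introduction}

A Wigner matrix is a real symmetric or complex Hermitian $N\times N$ matrix with independent centered entries above the diagonal. When these have variance $1/N$, the spectrum fills $[-2,2]$ with the semicircle density, and neighboring eigenvalues in the bulk lie at a distance of order $1/N$. The Wigner--Dyson--Gaudin--Mehta conjecture, now a theorem, says that on this scale the eigenvalues behave like those of the Gaussian ensemble with the same symmetry, the GOE or the GUE. One may test this on gaps with a fixed label, or on correlation functions averaged over a short interval of energies.

The dynamical proof of the conjecture \cite{EYbook} has three steps: a local law, universality after a small Gaussian matrix has been added, and the removal of that matrix. We are concerned with the second step. Adding the Gaussian matrix amounts to running Dyson Brownian motion (DBM) \cite{Dyson}. Landon and Yau \cite{LY} showed that this step needs no randomness in the initial data and no information about its global shape. It is enough that the initial density of states be bounded above and below, on scales larger than $\ell$, in a window of size $G$. Both forms of universality then hold in the window at times $\ell\ll T\ll G$. The purpose of this paper is to give a simple and complete proof of their result.

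The relaxation of DBM was first studied by entropy methods, for Wigner initial data in \cite{ESY,ESYY} and for deterministic initial data at times of order one in \cite{LSSY}. The proof in \cite{LY} follows \cite{BEYY} in driving two copies of DBM by the same noise. Their difference solves a parabolic equation with singular random coefficients, to which the De Giorgi--Nash--Moser type theorem of \cite{EYgap} is applied. This requires an optimal local law, a level repulsion estimate, a regularization and a cut-off of the dynamics, and a finite speed estimate. Related results were found independently by Erd\H{o}s and Schnelli \cite{ES}, also by means of \cite{EYgap}. Landon, Sosoe and Yau \cite{LSY} later obtained universality at a fixed energy from a short-range approximation and a homogenization theory.

The simplest earlier treatment of individual gaps that we know is due to Bourgade \cite{B}; see \cite{LX,EZ} for recent uses of it. If $u$ solves the linearization of DBM around a solution $x$, he observed that the singularities cancel in the evolution of $\sum_k u_k/(x_k-z)$. This controls local averages of $u$. To reach a single $u_k$ he applies a maximum principle, which is localized by the finite speed estimate of \cite{BY} and an induction over space-time windows. His argument is written for generalized Wigner initial data and takes rigidity of the whole spectrum as an input. A different route to universality is the characterization of the limiting point process by its loop equations \cite{BH}. It passes through the solution of a system of Calogero--Moser--Sutherland type, and its conclusion is convergence in law of the unlabeled process.

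We replace the linear observable by a quadratic one,
\begin{equation}\label{eq:Xintro}
X=\min_{a\in\rr}\sum_k (u_k-a)^2\Big(\Im\frac1{x_k-z}\Big)^2 ,
\end{equation}
where $z$ descends toward the real axis along a characteristic. \emph{Our main observation is that $X$ is essentially a supermartingale.} This follows from It\^o's formula and two applications of the Cauchy--Schwarz inequality (Proposition \ref{prop:key}). It removes both of the usual difficulties. Since $X$ is a sum of nonnegative terms, it controls each difference $u_j-u_k$ under the final position of $z$, and no passage from averages to points is required. Since the weight decays like $|x_k|^{-4}$, distant particles contribute little even where the two initial configurations are unrelated, and no cut-off is required.

Several ingredients are borrowed. The coupling is from \cite{BEYY}, differentiation along a path of initial data is from \cite{LSY}, and the cancellation of singularities behind \eqref{eq:dg} below is that of \cite{B}. The form of \eqref{eq:Xintro} was suggested by the traces $\operatorname{tr}(\Im G\,A\,\Im G\,A)$ of resolvents used for eigenstate thermalization in \cite{CES,CEH}. Rigidity for DBM was proved by characteristics in \cite{HL}, and we use the random characteristics of \cite{SW}. We shorten that step by following a smoothed counting function which the characteristics conserve, so that the Helffer--Sj\"ostrand formula is not needed. No estimate from any of these papers is assumed. Apart from stochastic calculus, we quote only the well-posedness of DBM, the basic properties of the free convolution, and the classical limit of the GOE correlation functions. We do not aim at the optimal rate of \cite{B} or at the fixed energy result of \cite{LSY}.

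Section \ref{sec:results} contains the model and the two main theorems. Section \ref{sec:rig} introduces the characteristics and states the rigidity estimate. Section \ref{sec:dbm} is the core of the paper; there we prove the inequality for $X$ and use it to couple the gaps of two solutions. The main theorems are deduced in Section \ref{sec:main}, and the statements of Section \ref{sec:rig} are proved in Section \ref{sec:rigproof}.

\section{Main results}\label{sec:results}

As in \cite{LY}, we treat the real symmetric case.

\subsection{Definition of the model}

\begin{defn}
Let $N^{-1}\le \ell\le G\le 1$. A deterministic matrix $V=\operatorname{diag}(V_1,\dots,V_N)$ is \emph{$(\ell,G)$-regular at $E_0$} if, for some positive constants $c_V,C_V,B_V$, we have $\|V\|\le N^{B_V}$ and the function $m_V(z)=\frac1N\sum_j (V_j-z)^{-1}$ satisfies
\begin{equation}\label{eq:reg}
c_V\le \Im m_V(E+\ii\eta)\le C_V\qquad\text{for } |E-E_0|<G,\quad \ell\le\eta\le10 .
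\end{equation}
\end{defn}

The definition in \cite{LY} places further restrictions on $\ell$ and $G$, which we will not need. Let $W$ be a GOE matrix, normalized by $\ee\, w_{ij}^2=(1+\delta_{ij})/N$. Fix $\eps>0$. We study the eigenvalues $\lambda_1\le\dots\le\lambda_N$ of
\begin{equation}\label{eq:model}
H_T=V+\sqrt T\,W,\qquad N^{\eps}\ell\le T\le N^{-\eps}G .
\end{equation}
Note that \eqref{eq:model} forces $\eps\le1/2$.

\subsection{The semicircle law and its deformation}

For $z$ in the upper half plane $\cc_+$, the equation
\begin{equation}\label{eq:fc}
m_{\fc,T}(z)=m_V\big(z+T m_{\fc,T}(z)\big)
\end{equation}
has a unique solution in $\cc_+$. It extends continuously to $\rr$, and it is the Stieltjes transform of a compactly supported probability density $\rho_{\fc,T}=\pi^{-1}\Im m_{\fc,T}$; see \cite{Biane}. These facts hold for every $V$ and every $T>0$. The case $V=0$, $T=1$ gives $\rsc(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$. The classical locations $\gamma_i$ and $\mu_i$ are given by
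\[
\int_{-\infty}^{\gamma_i}\rho_{\fc,T}(E)\,\dd E=\int_{-\infty}^{\mu_i}\rsc(E)\,\dd E=\frac iN .
\]

\subsection{Bulk and gap universality}

Let $\rho^{(n)}_T$ and $\rho^{(n)}_{\mathrm{GOE}}$ be the $n$-point marginals of the joint densities of the unordered eigenvalues of $H_T$ and $W$. For a test function $O\in C_0^\infty(\rr^n)$ put
\[
I_T(E,\rho)=\int_{\rr^n}O(\alpha)\,\rho^{-n}\rho^{(n)}_T\Big(E+\frac{\alpha_1}{N\rho},\dots,E+\frac{\alpha_n}{N\rho}\Big)\dd\alpha ,
\]
and define $I_{\mathrm{GOE}}(E,\rho)$ in the same way. The following are the two main theorems of \cite{LY}.

\begin{thm}\label{thm:bulk}
Let $V$ be $(\ell,G)$-regular at $E_0$ and assume \eqref{eq:model}. Let $b=N^{\delta-1}$ with $0<\delta<\eps/2$. Then for all $O\in C_0^\infty(\rr^n)$ and $E''\in(-2,2)$,
\[
\lim_{N\to\infty}\bigg(\frac1{2b}\int_{E_0-b}^{E_0+b}I_T\big(E',\rho_{\fc,T}(E_0)\big)\,\dd E'-I_{\mathrm{GOE}}\big(E'',\rsc(E'')\big)\bigg)=0 .
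\]
\end{thm}

\begin{thm}\label{thm:gap}
Let $V$ be $(\ell,G)$-regular at $E_0$, assume \eqref{eq:model}, and set $c_\eps=\eps/26$. Let $O\in C_0^\infty(\rr^n)$. Suppose that $|\gamma_i-E_0|\le G/2$ and $N^\eps\le j\le N-N^\eps$, and let $i_1,\dots,i_n\le N^{c_\eps}$ be natural numbers. Then for large $N$,
\[
\Big|\ee^{H_T}\,O\Big(\big(N\rho_{\fc,T}(\gamma_i)(\lambda_i-\lambda_{i+i_a})\big)_{a=1}^n\Big)
-\ee^{\mathrm{GOE}}\,O\Big(\big(N\rsc(\mu_j)(\lambda_j-\lambda_{j+i_a})\big)_{a=1}^n\Big)\Big|\le N^{-c_\eps}.
\]
The choice $j=i$ is always admissible.
\end{thm}

\begin{rem}
The statement in \cite{LY} is the case $j=i$. The hypotheses allow $i=o(N)$, so that $\mu_i$ may approach the edge of the semicircle. Our proof covers this case.
\end{rem}

\section{Deformed semicircle law, characteristics and rigidity}\label{sec:rig}

The four results stated in this section are proved in Section \ref{sec:rigproof}.

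\subsection{Conventions and notation}

We set $\varphi=(\log N)^2$ and always take $N$ large. The positive constants $c,C$ may depend on the fixed parameters of the main theorems and on the constants in the hypotheses of the statement at hand. An event holds \emph{with overwhelming probability} if for every $D$ its complement has probability $O(N^{-D})$, with the same uniformity.

We work in units in which the spacing of the particles is of order one. DBM is then the system
\begin{equation}\label{eq:dbm}
\dd x_k=\sqrt2\,\dd B_k+D_k(x)\,\dd t,\qquad D_k(x)=\sum_{l\ne k}\frac1{x_k-x_l},
\end{equation}
where the $B_k$ are independent Brownian motions and $k$ runs over an interval of at most $2N$ integers. We recall two facts from \cite[Theorem 4.3.2 and Lemma 4.3.3]{AGZ}. For strictly increasing initial data, \eqref{eq:dbm} has a unique strong solution, which is unique in law and has no collisions. For any nondecreasing $v$, the ordered eigenvalues of $\operatorname{diag}(v)+\cW(t)$ are distinct for all $t>0$ and form a weak solution of \eqref{eq:dbm}. Here $\cW$ is the symmetric matrix Brownian motion with $\ee\,\cW_{ij}(t)^2=(1+\delta_{ij})t$. By Weyl's inequality, with overwhelming probability
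\begin{equation}\label{eq:weyl}
|x_k(t)-x_k(0)|\le N^2\qquad\text{for all $k$ and all } t\le CN .
\end{equation}

For a finite, compactly supported measure $\sigma$ and $z=E+\ii\eta\in\cc_+$, let
\[
h_\sigma(z)=\int\log(x-z)\,\dd\sigma(x),\qquad s_\sigma(z)=\int\frac{\dd\sigma(x)}{x-z},\qquad
\cN_\sigma(z)=\int\theta\Big(\frac{x-E}{\eta}\Big)\dd\sigma(x),
\]
where the logarithm is the principal one and
\[
\theta(w)=\frac2\pi\int_w^\infty\frac{\dd r}{(1+r^2)^2}=\frac1\pi\Big(\frac\pi2-\arctan w-\frac w{1+w^2}\Big).
\]
We have $\theta(w)+\theta(-w)=1$ and $|\theta(w)-\one_{w\le0}|\le C(1+|w|)^{-3}$. Thus $\cN_\sigma$ is a smoothed counting function, and
\begin{align}
&\pi\cN_\sigma(z)=-\Im h_\sigma(z)-\eta\Re s_\sigma(z),\label{eq:Nformula}\\
&\big|\cN_\sigma(z)-\sigma((-\infty,E])\big|\le C\eta\Im s_\sigma(z).\label{eq:Ncount}
\end{align}

\subsection{Deformed semicircle law}

The assumption \eqref{eq:reg} enters only through the following lemma.

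\begin{lem}\label{lem:fc}
Let $V$ be $(\ell,G)$-regular at $E_0$, assume \eqref{eq:model}, and let $T/2\le T'\le T$. For $|\Re z-E_0|\le3G/4$ and $0<\Im z\le T$,
\[
c\le\Im m_{\fc,T'}(z)\le C,\qquad |m_{\fc,T'}(z)|\le C\log N,\qquad |m_{\fc,T'}'(z)|\le C/T .
\]
In particular, on $[E_0-3G/4,E_0+3G/4]$ the density $\rho_{\fc,T}$ is of order one and has Lipschitz constant at most $C/T$.
\end{lem}

We now rewrite the deformed law in the units of \eqref{eq:dbm}. Given $v\in\rr^N$, let $\sigma_0=\sum_k\delta_{v_k}$, and let $\sigma_t$ be the measure of mass $N$ whose Stieltjes transform $S_t=s_{\sigma_t}$ solves $S_t(z)=S_0(z+tS_t(z))$. If $\kappa>0$ and $x(0)=v$ is the spectrum of $\kappa V$, then
\begin{equation}\label{eq:units}
x(t)\overset{d}{=}\kappa\,\lambda(H_T)\qquad\text{and}\qquad S_t(\kappa z)=\frac N\kappa\, m_{\fc,T}(z)\qquad\text{for } t=\frac{\kappa^2T}N .
\end{equation}

\begin{lem}\label{lem:flow}
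Let $0\le t'<t$, $z\in\cc_+$ and $\zeta=z+(t-t')S_t(z)$. Then
\[
S_{t'}(\zeta)=S_t(z),\qquad \cN_{\sigma_{t'}}(\zeta)=\cN_{\sigma_t}(z).
\]
The same holds for real $z$ with $\Im S_t(z)>0$, if $\cN_{\sigma_t}(z)$ is read as $\sigma_t((-\infty,z])$.
\end{lem}

\subsection{Characteristics and rigidity}\label{sec:char}

Let $x(t)$ solve \eqref{eq:dbm} with deterministic initial data. The \emph{characteristic} starting at a deterministic point $z(0)$ with $\Im z(0)>1$ is the solution $z(t)=E(t)+\ii\eta(t)$ of
\[
\dot z=-s,\qquad\text{where}\qquad g_k=\frac1{x_k(t)-z(t)},\quad s=\sum_kg_k,\quad s_n=\sum_kg_k^n .
\]
Its height $\eta$ decreases, and we stop all processes if $\eta$ reaches $1$. We write $h(t)$ and $\cN(t)$ for the values of $h_\sigma$ and $\cN_\sigma$ at $z(t)$, with $\sigma=\sum_k\delta_{x_k(t)}$.

The linearization of the drift in \eqref{eq:dbm} is the symmetric operator
\[
(\cL f)_k=\sum_{l\ne k}\frac{f_l-f_k}{(x_k-x_l)^2}.
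\]
It also governs the $g_k$. Indeed, It\^o's formula gives $\dd g_k=-g_k^2(\sqrt2\,\dd B_k+(D_k+s)\dd t)+2g_k^3\dd t$, and we have the algebraic identities
\begin{equation}\label{eq:alg}
g_k(D_k+s)=g_k^2+\sum_{l\ne k}\frac{g_l}{x_k-x_l},\qquad g_l-g_k=(x_k-x_l)g_kg_l .
\end{equation}
Therefore
\begin{equation}\label{eq:dg}
\dd g_k=-\sqrt2\,g_k^2\,\dd B_k+\big(g_k^3-(\cL g)_k\big)\dd t .
\end{equation}

The next result is the stochastic version of Lemma \ref{lem:flow}.

\begin{prop}\label{prop:char}
Suppose that $\eta(0)\le N^2$ and $\Im s(0)\ge c$. Let $t_*\ge0$ be such that $z_*=z(0)-t_*s(0)$ satisfies $\Im z_*\ge\varphi^2$. Then with overwhelming probability $|z(t_*)-z_*|\le C\varphi^{3/2}$, and for all $t\le t_*$,
\begin{equation}\label{eq:cons}
|s(t)-s(0)|\le \frac{C\varphi}{\eta(t)},\qquad |\cN(t)-\cN(0)|\le C\varphi .
\end{equation}
If moreover $\Im z_*\ge\varphi^4$ and $s_2(0)=O(\varphi^2/\eta(0)^2)$, then on the same event $s_2(t)=O(\varphi^2/\eta(t)^2)$ for all $t\le t_*$.
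\end{prop}

\begin{thm}[Rigidity]\label{thm:rig}
Let $x(0)=v\in\rr^N$ and $0<t\le CN$. Suppose that $\sigma_t((-\infty,\Gamma])=j$ is an integer, and that $c\le\Im S_t(z)\le C$ for all $z\in\cc_+$ with $|z-\Gamma|\le\varphi^3$. Then $|x_j(t)-\Gamma|\le C\varphi^2$ with overwhelming probability.
\end{thm}

\section{Convergence of the gaps of Dyson Brownian motion}\label{sec:dbm}

\subsection{Flat configurations and statement of the result}

We use three scales,
\begin{equation}\label{eq:scales}
K=N^{\eps/25},\qquad t_1=K^4,\qquad R=K^{12}.
\end{equation}
Two solutions whose initial data roughly agree within distance $R$ of the origin will be coupled for a time $t_1$. During this time a characteristic descends from a height of order $t_1$ to the height $K$.

\begin{defn}
Let $J$ be an interval of integers with $[-R,R]\cap\zz\subset J\subset(-N,N)$. A strictly increasing vector $(x_k)_{k\in J}$ with $x_0=0$ is \emph{flat}, with constant $A$, if
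\begin{equation}\label{eq:flat}
\max_{|k|\le R}|x_k-k|\le A\varphi^2,\qquad \sum_{|k|>R}\frac1{x_k^2}\le\frac AR,\qquad \max_k|x_k|\le N^A .
\end{equation}
The constant $A$ will always be independent of $N$.
\end{defn}

\begin{thm}\label{thm:coupling}
Let $x$ and $y$ solve \eqref{eq:dbm} with the same Brownian motions $B_k$ and with deterministic flat initial data, whose index sets may differ. Then for $|j|\le K/\varphi$,
\[
\ee\Big[1\wedge\big|(x_j-x_0)(t_1)-(y_j-y_0)(t_1)\big|\Big]\le\frac{C\varphi^2}K .
\]
\end{thm}

\subsection{The weighted variance}

In this subsection $x(0)$ is any deterministic, strictly increasing vector and $z(t)$ is any characteristic. Let $u$ solve the linear equation $\dot u=\cL u$ with deterministic real initial data. Put
\[
p_k=\Im g_k=\frac{\eta}{(x_k-E)^2+\eta^2},\qquad X(t)=\min_{a\in\rr}\sum_kp_k^2(u_k-a)^2 .
\]

\begin{prop}\label{prop:key}
The process $X(t)\exp\big(-\int_0^t(2\Re s_2+14\eta^{-2})\,\dd t'\big)$ is a supermartingale.
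\end{prop}

\begin{proof}
Let $M_n=\sum_kp_k^2u_k^n$. The minimum is attained at $\bar u=M_1/M_0$, and $X=M_2-M_1^2/M_0$. The function $M_1^2/M_0$ is convex for $M_0>0$, so It\^o's formula gives
\[
\dd X\le\dd M_2-2\bar u\,\dd M_1+\bar u^2\,\dd M_0 .
\]
For an upper bound on the drift we may therefore treat $\bar u$ as a constant. Set $f_k=u_k-\bar u$, so that $\cL f=\cL u$ and
\begin{equation}\label{eq:center}
X=\sum_kp_k^2f_k^2,\qquad \sum_kp_k^2f_k=0 .
\end{equation}
By the imaginary part of \eqref{eq:dg}, the drift of $X$ is at most
\[
\sum_kf_k^2\Big(2p_k\Im (g_k^3)+2\big(\Im (g_k^2)\big)^2\Big)+2\sum_k\Big(p_k^2f_k(\cL f)_k-f_k^2p_k(\cL p)_k\Big).
\]
Since $|\Im (g_k^n)|\le n|g_k|^{n-1}p_k$ and $|g_k|\le1/\eta$, the first sum is at most $14X/\eta^2$. After symmetrization in $k$ and $l$, the remaining term is
\begin{equation}\label{eq:pair}
2\sum_{k\ne l}\frac{p_k^2f_kf_l-p_kp_lf_k^2}{(x_k-x_l)^2}
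=\sum_{k\ne l}f_kf_l\,\frac{(p_k-p_l)^2}{(x_k-x_l)^2}-\sum_{k\ne l}p_kp_l\,\frac{(f_k-f_l)^2}{(x_k-x_l)^2}.
\end{equation}

Write $a_k=x_k-E$. From $1/p_k-1/p_l=(a_k^2-a_l^2)/\eta$ we get
\[
\frac{p_l-p_k}{x_k-x_l}=\frac{(a_k+a_l)p_kp_l}{\eta}.
\]
Insert this in the first sum on the right of \eqref{eq:pair} and add the terms $k=l$, which are nonnegative. By \eqref{eq:center} and the Cauchy--Schwarz inequality, that sum is at most
\[
\frac1{\eta^2}\sum_{k,l}(a_k+a_l)^2p_k^2f_k\,p_l^2f_l=\frac2{\eta^2}\Big(\sum_ka_kp_k^2f_k\Big)^2\le2X\sum_k\frac{a_k^2p_k^2}{\eta^2}=2X\sum_k(\Re g_k)^2 .
\]
The Cauchy--Schwarz inequality also gives $\eta^2(a_k-a_l)^2\le(a_k^2+\eta^2)(\eta^2+a_l^2)$, that is, $(x_k-x_l)^{-2}\ge p_kp_l$. Hence the last sum in \eqref{eq:pair} is at least
\[
\sum_{k,l}p_k^2p_l^2(f_k-f_l)^2=2X\sum_k(\Im g_k)^2 .
\]
It follows that \eqref{eq:pair} is at most $2X\Re s_2$. The process in the statement is thus a nonnegative local supermartingale, and by Fatou's lemma it is a supermartingale.
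\end{proof}

\subsection{The characteristic above a flat configuration}

From now on the characteristic starts at
\[
z(0)=\ii\eta_0,\qquad \eta_0=\pi t_1+K .
\]
The distant particles may carry the ones near the origin a long way in time $t_1$. The next lemma shows that the characteristic travels with them, because it conserves $\cN$.

\begin{lem}\label{lem:land}
Let $x(0)$ be flat. With overwhelming probability $\eta(t_1)\ge K/2$,
\[
\int_0^{t_1}\big(2\Re s_2+14\eta^{-2}\big)\dd t\le1,\qquad\text{and}\qquad p_j(t_1)\ge\frac cK\quad\text{for all }|j|\le K/\varphi .
\]
\end{lem}

\begin{proof}
Let $F$ be bounded, with $|F(w)|+|F'(w)|\le C/(1+w^2)$ for $w\ne0$. Then
\[
\sum_kF(x_k(0)/\eta_0)=\eta_0\int F(w)\,\dd w+O(\varphi^2).
\]
Indeed, by \eqref{eq:flat} the terms with $|k|>R$ contribute $O(\eta_0^2/R)=O(1)$. In the other terms we may replace $x_k(0)$ by $k$, which has the same sign, at a total cost $O(\varphi^2)$. The resulting Riemann sum is $\eta_0\int F+O(1)$. We take for $F$ the functions $(1+w^2)^{-1}$, $(w-\ii)^{-2}$ and $\theta(w)-\one_{w<0}$, whose integrals are $\pi$, $0$ and $0$. With $n_-=\#\{k\in J:k<0\}$, this gives
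\[
\Im s(0)=\pi+O(\varphi^2/\eta_0),\qquad s_2(0)=O(\varphi^2/\eta_0^2),\qquad \cN(0)=n_-+O(\varphi^2).
\]
So Proposition \ref{prop:char} applies with $t_*=t_1$ and $\Im z_*=K+O(\varphi^2)$. With overwhelming probability, $\eta(t_1)=K+O(\varphi^2)$, and on $[0,t_1]$ we have
\[
\Im s=\pi+o(1),\qquad s_2=O(\varphi^2/\eta^2),\qquad \cN=n_-+O(\varphi^2).
\]
As $\dd\eta=-\Im s\,\dd t$, the integral in the statement is $O(\varphi^2/K)$.

Now evaluate everything at time $t_1$ and put $w_k=(x_k-E)/\eta$. We have
\[
\sum_k\frac1{1+w_k^2}=\eta\Im s=(\pi+o(1))K,\qquad
\sum_k\frac1{(1+w_k^2)^2}=\frac{\eta\Im s-\eta^2\Re s_2}2=\Big(\frac\pi2+o(1)\Big)K .
\]
Let $|j|\le K/\varphi$ and suppose that $w_j\ge1$. There is a constant $c_0>0$ with $1-\theta(w)\ge c_0(1+w^2)^{-2}$ for all real $w$. Hence
\begin{align*}
\cN-(n_-+j)&=\sum_{k\ge j}\theta(w_k)-\sum_{k<j}\big(1-\theta(w_k)\big)\\
&\le\sum_{k\ge j}\Big(\theta(w_k)+\frac{c_0}{(1+w_k^2)^2}\Big)-\sum_k\frac{c_0}{(1+w_k^2)^2}\le\frac{CK}{w_j}-c_0K .
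\end{align*}
In the last step we bounded each term with $k\ge j$ by $Cw_j^{-1}(1+w_k^2)^{-1}$. The left side is $o(K)$, so $w_j\le C$. By reflection, $w_j\ge-C$. Thus $p_j=\eta^{-1}(1+w_j^2)^{-1}\ge c/K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}

We will use the standard fact that the drift of DBM is contracting. For strictly increasing $x$ and $y$ with the same index set,
\begin{equation}\label{eq:contract}
\sum_k(x_k-y_k)\big(D_k(x)-D_k(y)\big)=-\sum_{k<l}\frac{\big((x_k-x_l)-(y_k-y_l)\big)^2}{(x_k-x_l)(y_k-y_l)}\le0 .
\end{equation}

\emph{Step 1: equal index sets.} For each integer $k\in(-N,N)$ that is missing from one of the configurations, add a particle at $kN^{A+10}$. The configuration stays flat, with a larger constant. By \eqref{eq:weyl}, with overwhelming probability the new particles exert a total force of at most $N^{-8}$ on each old one up to time $t_1$. By \eqref{eq:contract}, they then change the positions of the old ones by at most $t_1\sqrt{2N}\,N^{-8}\le N^{-6}$. We may therefore assume that $x$ and $y$ have the same index set.

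\emph{Step 2: interpolation.} For $0\le\nu\le1$, let $x^\nu$ solve \eqref{eq:dbm}, with the same Brownian motions, from the initial data defined by
\[
\arctan\frac{x_k^\nu(0)}{\eta_0}=(1-\nu)\arctan\frac{x_k(0)}{\eta_0}+\nu\arctan\frac{y_k(0)}{\eta_0}.
\]
The vector $x^\nu(0)$ is strictly increasing, and $x_k^\nu(0)$ lies between $x_k(0)$ and $y_k(0)$, which have the same sign. So $x^\nu(0)$ is flat, uniformly in $\nu$.

For fixed Brownian paths, $x^\nu-\sqrt2B$ solves an ordinary differential equation whose coefficients are smooth in space away from collisions. The set of $\nu$ for which no collision occurs up to time $t_1$ is therefore open in $[0,1]$. On this set $u^\nu=\partial_\nu x^\nu$ exists and solves $\dot u^\nu=\cL u^\nu$, with $\cL$ formed from $x^\nu$. Almost surely the set contains $0$ and $1$ and, by Fubini's theorem, has full measure. By \eqref{eq:contract}, the map $\nu\mapsto x^\nu(t_1)$ is Lipschitz on it with constant $N^C$, and so it has a Lipschitz extension to $[0,1]$. Consequently
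\begin{equation}\label{eq:ftc}
y(t_1)-x(t_1)=\int_0^1u^\nu(t_1)\,\dd\nu,\qquad |u_k^\nu(t_1)|\le N^C .
\end{equation}

\emph{Step 3: the variance.} Fix $\nu$, and form $X$ from $x^\nu$ and $u=u^\nu$. The interpolation was chosen so that
\[
p_k(0)u_k(0)=\arctan\frac{y_k(0)}{\eta_0}-\arctan\frac{x_k(0)}{\eta_0}.
\]
For $|k|\le R$ this is $O\big(\varphi^2\eta_0/(k^2+\eta_0^2)\big)$. For $|k|>R$ its modulus is at most $\eta_0\max(|x_k(0)|^{-1},|y_k(0)|^{-1})$. Taking $a=0$ in the definition of $X$, we obtain from \eqref{eq:scales} and \eqref{eq:flat}
\[
X(0)\le\frac{C\varphi^4}{\eta_0}+\frac{C\eta_0^2}R\le\frac{C\varphi^4}{K^4}.
\]
Let $\Omega$ be the event of Lemma \ref{lem:land} for $x^\nu$. Proposition \ref{prop:key} gives $\ee[\one_\Omega X(t_1)]\le \mathrm{e}\,X(0)$. On $\Omega$ we also have, at time $t_1$,
\[
|u_j-u_0|\le(p_j^{-1}+p_0^{-1})X^{1/2}\le CKX^{1/2}.
\]
Hence
\[
\ee\,|u_j(t_1)-u_0(t_1)|\le CKX(0)^{1/2}+N^C\,\pp[\Omega^c]\le\frac{C\varphi^2}K .
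\]
This bound is uniform in $\nu$, and the theorem follows from \eqref{eq:ftc}. \qed

\section{Proofs of the main results}\label{sec:main}

We first show that DBM is flat at a time $t_1$ before the end, provided that its deterministic density varies slowly. The same lemma will serve for $H_T$ and for the GOE.

\begin{lem}\label{lem:flat}
Let $x(0)=v\in\rr^N$ with $\max_k|v_k|\le N^C$, and let $2t_1\le t\le CN$. Suppose that $\sigma_t((-\infty,\Gamma])=i$ is an integer and that $\Im S_t(\Gamma)=\pi$. Put $t_0=t-t_1$ and $\zeta=\Gamma+t_1S_t(\Gamma)$, and assume that
\begin{equation}\label{eq:slow}
|S_{t_0}'(z)|\le R^{-2}\qquad\text{for all $z\in\cc_+$ with }|z-\zeta|\le3R .
\end{equation}
Then the vector $\big(x_{i+k}(t_0)-x_i(t_0)\big)_{k}$ is flat with overwhelming probability.
\end{lem}

\begin{proof}
By Lemma \ref{lem:flow}, $\Im S_{t_0}(\zeta)=\pi$ and $\cN_{\sigma_{t_0}}(\zeta)=i$. The first identity shows that $\Im S_{t_0}=\pi+O(1/R)$ in the region \eqref{eq:slow}. Since $\Im\zeta=\pi t_1\ll R$, the density of $\sigma_{t_0}$ is $1+O(1/R)$ within distance $2R$ of $\Re\zeta$. The second identity and \eqref{eq:Ncount} give $\sigma_{t_0}((-\infty,\Re\zeta])=i+O(t_1)$. The points $\Gamma_j$ defined by $\sigma_{t_0}((-\infty,\Gamma_j])=j$ therefore satisfy
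\[
\Gamma_i=\Re\zeta+O(t_1),\qquad \Gamma_{i+k}=\Gamma_i+k+O(1)\quad\text{for }|k|\le R .
\]
In particular $1\le i+k\le N$ for these $k$. Theorem \ref{thm:rig} now gives the first condition in \eqref{eq:flat}.

For the second condition, apply Proposition \ref{prop:char} with $t_*=t_0$, $z_*=\Re\zeta+\ii R$ and $z(0)=z_*+t_0S_{t_0}(z_*)$, so that $s(0)=S_{t_0}(z_*)$. At time $t_0$ we get $\sum_k|x_k-z|^{-2}=\Im s/\eta\le C/R$ and $|z-x_i|\le2R$. For $|k|>R$, the first condition and the ordering give $|x_{i+k}-x_i|\ge R/2$, and so $|x_{i+k}-z|\le5|x_{i+k}-x_i|$. This proves the second condition. The third follows from \eqref{eq:weyl}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:gap}.}
By Lemma \ref{lem:fc} we have $\min(i,N-i)\ge cNG\ge cN^{2\eps}$, so $j=i$ is admissible. We verify the hypotheses of Lemma \ref{lem:flat} for the two ensembles, using \eqref{eq:units}. In each case $T_0=Nt_0/\kappa^2$ denotes the matrix time corresponding to $t_0$, so that $S_{t_0}'(\kappa z)=N\kappa^{-2}m_{\fc,T_0}'(z)$.

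For $H_T$, let $\kappa=N\rho_{\fc,T}(\gamma_i)$, which is of order $N$. Take for $v$ the spectrum of $\kappa V$, and set $t=\kappa^2T/N$ and $\Gamma=\kappa\gamma_i$. Then $\Im S_t(\Gamma)=\pi$ and $cN^\eps\le t\le CN$. By Lemma \ref{lem:fc}, $|\zeta-\Gamma|\le Ct_1\log N$. After division by $\kappa$, the region in \eqref{eq:slow} thus lies within $O(R/N)=o(T)$ of $\gamma_i$. The same lemma gives
\[
|S_{t_0}'|\le\frac C{NT}\le CN^{-\eps}\le R^{-2}
\]
in that region.

For the GOE, let $\rho=\rsc(\mu_j)$, $\kappa=N\rho$, $v=0$, $t=N\rho^2$ and $\Gamma=\kappa\mu_j$. The formula for $\rsc$ gives $N\rho^3\ge c\min(j,N-j)\ge cN^\eps$, so again $\Im S_t(\Gamma)=\pi$ and $cN^\eps\le t\le CN$. For $V=0$, equation \eqref{eq:fc} is the quadratic $T_0m_{\fc,T_0}^2+zm_{\fc,T_0}+1=0$, with $1/2\le T_0\le1$. It gives $|m_{\fc,T_0}'(z)|\le C|z^2-4T_0|^{-1/2}$ for $|z|\le3$. The number $m=m_{\fc,1}(\mu_j)$ satisfies $|m|=1$, $\Im m=\pi\rho$ and $\mu_j=-m-\bar m$. Hence $\zeta/\kappa=\mu_j+(1-T_0)m=-T_0m-\bar m$, and
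\[
|(\zeta/\kappa)^2-4T_0|=|T_0m-\bar m|^2\ge\pi^2\rho^2 .
\]
Since $R/\kappa=o(\rho^2)$, we have $|z^2-4T_0|\ge\rho^2$ whenever $|z-\zeta/\kappa|\le3R/\kappa$. Thus $|S_{t_0}'|\le C/(N\rho^3)\le R^{-2}$ in the region \eqref{eq:slow}.

Both processes, recentered and relabeled at the particles $i$ and $j$, are therefore flat with overwhelming probability at their respective times $t_0$. We condition on these two configurations and run them for a further time $t_1$ with the same Brownian motions. By the Markov property and the translation invariance of \eqref{eq:dbm}, the resulting gaps have the laws of the rescaled gaps of $H_T$ and $W$. For every bounded Lipschitz function $F$ and all integers $|k_a|\le K/\varphi$, Theorem \ref{thm:coupling} yields
\begin{equation}\label{eq:quant}
\Big|\ee^{H_T}F\Big(\big(N\rho_{\fc,T}(\gamma_i)(\lambda_{i+k_a}-\lambda_i)\big)_a\Big)
-\ee^{\mathrm{GOE}}F\Big(\big(N\rsc(\mu_j)(\lambda_{j+k_a}-\lambda_j)\big)_a\Big)\Big|\le\frac{C_F\,\varphi^2}K ,
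\end{equation}
uniformly in $i$, $j$ and the $k_a$. As $K=N^{\eps/25}$, this proves the theorem. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:bulk}.}
The passage from gaps to averaged correlation functions is well known \cite{ESYY}; we include it for completeness. Put $\rho=\rho_{\fc,T}(E_0)$, $x_k=N\rho(\lambda_k-E_0)$ and $\Lambda=N\rho b$, which is of order $N^\delta$. Up to a factor $1+O(1/N)$, the average of $I_T$ in the theorem equals
\begin{equation}\label{eq:avg}
\frac1{2\Lambda}\,\ee\sum_{i,j_2,\dots,j_n\text{ distinct}}\ \int_{-\Lambda}^{\Lambda}O(x_i-r,x_{j_2}-r,\dots,x_{j_n}-r)\,\dd r .
\end{equation}
Define the smooth, compactly supported function $F(y_2,\dots,y_n)=\int_\rr O(r,r+y_2,\dots,r+y_n)\,\dd r$, and let
\[
Q_i=\sum_{k_2,\dots,k_n}F(x_{i+k_2}-x_i,\dots,x_{i+k_n}-x_i),
\]
where the $k_a$ are distinct and $0<|k_a|\le\varphi^3$. For $n=1$ this means $Q_i=\int O$.

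By Lemma \ref{lem:fc} and Theorem \ref{thm:rig}, with overwhelming probability $|\lambda_k-\gamma_k|\le C\varphi^2/N$ whenever $|\gamma_k-E_0|\le G/2$. The complementary event is negligible in \eqref{eq:avg}, since the sum is always $O(N^n)$. On the rigidity event, only terms with $|\gamma_i-E_0|\le b+\varphi^3/N$ and $|j_a-i|\le\varphi^3$ are nonzero. If $|\gamma_i-E_0|\le b-\varphi^3/N$, the integral may be extended to $\rr$. The $O(\varphi^3)$ values of $i$ in between contribute $O(\varphi^{3n}/\Lambda)$. Hence \eqref{eq:avg} equals
\[
\frac1{2\Lambda}\sum_{i:\,|\gamma_i-E_0|\le b}\ee\, Q_i+o(1).
\]

On $[E_0-b,E_0+b]$ we have $\rho_{\fc,T}=\rho+O(b/T)=\rho+O(N^{-\eps/2})$. The last sum thus has $2\Lambda(1+O(N^{-\eps/2}))+O(1)$ terms. Moreover, replacing $\rho$ by $\rho_{\fc,T}(\gamma_i)$ changes each term of $Q_i$ by $O(N^{-\eps/2})$. Let $q_N=O(\varphi^{3n})$ be the expectation of $Q_j$ for the GOE, with $j=\lfloor N/2\rfloor$ and with the gaps scaled by $N\rsc(\mu_j)$. By \eqref{eq:quant}, $\ee\, Q_i=q_N+O(\varphi^{3n}/K)$. We conclude that
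\[
\frac1{2b}\int_{E_0-b}^{E_0+b}I_T(E',\rho)\,\dd E'=q_N+o(1).
\]

Theorem \ref{thm:rig} also applies to the GOE near $E''$, and two applications of \eqref{eq:quant} compare any two admissible GOE labels. The same argument therefore gives
\[
\frac1{2b}\int_{E''-b}^{E''+b}I_{\mathrm{GOE}}\big(E',\rsc(E'')\big)\dd E'=q_N+o(1).
\]
It remains to remove the average on the GOE side. For this we quote the classical limit that follows from the Pfaffian formulas and the Plancherel--Rotach asymptotics of the Hermite polynomials \cite{Mehta,PS}. Namely, the functions $\rsc(E)^{-n}\rho^{(n)}_{\mathrm{GOE}}\big(E+\alpha/(N\rsc(E))\big)$ converge, locally uniformly in $(E,\alpha)\in(-2,2)\times\rr^n$, to a continuous function of $\alpha$ alone. Hence $I_{\mathrm{GOE}}(E',\rsc(E''))-I_{\mathrm{GOE}}(E'',\rsc(E''))\to0$ uniformly for $|E'-E''|\le b$, and the theorem follows. \qed

\section{Proof of the rigidity estimate}\label{sec:rigproof}

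\subsection{Deterministic estimates}

\noindent\textbf{Proof of Lemma \ref{lem:fc}.}
The argument is a shortened form of the one in \cite[Section 7.1]{LY}. Let
\[
\cD=\{w:|\Re w-E_0|<G,\ \ell<\Im w<10\}.
\]
On $\overline\cD$ we have \eqref{eq:reg} and $|m_V'(w)|\le\Im m_V(w)/\Im w\le C_V/\Im w$. Integrating from the line $\Im w=1$, where $|m_V|\le1$, gives $|m_V|\le C\log N$ on $\overline\cD$.

Fix $E$ with $|E-E_0|\le3G/4$. For $z=E+\ii\eta$ with $0<\eta\le1$, write $m=m_{\fc,T'}(z)$ and $\omega=z+T'm$, so that $m=m_V(\omega)$. At $\eta=1$ we have $|m|\le1$ and hence $\omega\in\cD$. Whenever $\omega\in\overline\cD$, the bounds on $m_V$ give $|\Re\omega-E|\le CT\log N=o(G)$ and $\ell<c_VT'\le\Im\omega\le2$, so that in fact $\omega\in\cD$. By continuity, $\omega\in\cD$ for all $0<\eta\le1$. This proves the first two estimates.

Now let $\eta\le T$, so that $\xi=\Im\omega$ is of order $T$. With $A=2C_V/c_V$, the assumption \eqref{eq:reg} gives
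\[
\frac{c_V}{2\xi}\le\frac{\Im m_V(\omega)}\xi-\frac{\Im m_V(\Re\omega+\ii A\xi)}{A\xi}\le\frac{A^2\xi^2}N\sum_j\frac1{|V_j-\omega|^4}.
\]
Since $T'\Im m_V(\omega)\le\xi$, it follows that
\[
\Re\big(1-T'm_V'(\omega)\big)=1-\frac{T'\Im m_V(\omega)}\xi+\frac{2T'\xi^2}N\sum_j\frac1{|V_j-\omega|^4}\ge c .
\]
Differentiating \eqref{eq:fc}, we obtain $|m'|=|m_V'(\omega)|/|1-T'm_V'(\omega)|\le C/T$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:flow}.}
Let $\omega=z+tS_t(z)$, so that $S_0(\omega)=S_t(z)$. We use the familiar integrated form of this relation,
\[
h_{\sigma_t}(z)=h_{\sigma_0}(\omega)+\frac t2S_t(z)^2 .
\]
It holds because both sides have derivative $-S_t(z)$ and their difference vanishes as $z\to\ii\infty$. Take imaginary parts and use \eqref{eq:Nformula} together with $\Im\omega=\Im z+t\Im S_t(z)$. This gives $\cN_{\sigma_t}(z)=\cN_{\sigma_0}(\omega)$, which is the case $t'=0$.

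For $t'>0$ we have $\omega=\zeta+t'S_t(z)$. Thus $S_t(z)$ solves the equation that defines $S_{t'}(\zeta)$, and the two are equal by uniqueness. The case already proved then gives $\cN_{\sigma_{t'}}(\zeta)=\cN_{\sigma_0}(\omega)=\cN_{\sigma_t}(z)$. The statement for real $z$ follows by letting $\Im z\downarrow0$. \qed

\subsection{Proof of Proposition \ref{prop:char}}

By the symmetry of $\cL$ and by \eqref{eq:alg},
\[
\sum_k(\cL g)_k=0,\qquad -2\sum_kg_k(\cL g)_k=s_2^2-s_4,\qquad \sum_{k\ne l}\frac{g_l}{x_k-x_l}=\frac{s^2-s_2}2 .
\]
It\^o's formula, with \eqref{eq:alg} and \eqref{eq:dg}, therefore gives
\begin{align}
\dd s&=-\sqrt2\sum_kg_k^2\,\dd B_k+s_3\,\dd t,\label{eq:ds}\\
\dd s_2&=-2\sqrt2\sum_kg_k^3\,\dd B_k+(s_2^2+3s_4)\,\dd t,\label{eq:ds2}
\end{align}
and $\dd h=\sqrt2\sum_kg_k\,\dd B_k+\frac12(s^2-s_2)\dd t$. In the differential of \eqref{eq:Nformula}, the term $\frac12\Im (s^2)\,\dd t$ cancels against $\Re s\,\dd\eta$. What remains is
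\begin{equation}\label{eq:dN}
\pi\,\dd\cN=-\sqrt2\sum_k\big(\Im g_k-\eta\Re (g_k^2)\big)\dd B_k+\Big(\frac12\Im s_2-\eta\Re s_3\Big)\dd t .
\end{equation}
The coefficients in \eqref{eq:ds}--\eqref{eq:dN} are bounded while $\eta\ge1$. By continuity, these equations thus hold from time $0$ even if some of the $x_k(0)$ coincide.

For $1\le r\le\eta(0)$, let $\tau_r$ be the time at which $\eta$ reaches $r$. We have $\sum_k|g_k|^n\le\eta^{1-n}\Im s$ for $n\ge2$, and $\Im s\,\dd t=-\dd\eta$. This gives the pathwise bounds
\[
\int_0^{\tau_r}\sum_k|g_k|^2\,\dd t\le2\log N,\qquad \int_0^{\tau_r}\sum_k|g_k|^n\,\dd t\le r^{2-n}\quad(n\ge3).
\]
Up to time $\tau_r$, the martingales in \eqref{eq:ds}, \eqref{eq:ds2} and \eqref{eq:dN} thus have quadratic variations $O(r^{-2})$, $O(r^{-4})$ and $O(\log N)$. Apart from the term $s_2^2$, the drifts integrate to $O(r^{-1})$, $O(r^{-2})$ and $O(\log N)$. A continuous real martingale that starts at $0$ and has quadratic variation at most $q$ leaves $[-a,a]$ with probability at most $2\exp(-a^2/2q)$. We apply this for the $O(\log N)$ dyadic values of $r$. With overwhelming probability, for all $t\le\tau_1$ we obtain \eqref{eq:cons} and
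\begin{equation}\label{eq:s2}
|s_2(t)|\le|s_2(0)|+\frac{C\varphi}{\eta(t)^2}+\int_0^t|s_2|^2\,\dd t' .
\end{equation}

We work on this event. As long as $\eta\ge\varphi^2/2$, the bound \eqref{eq:cons} gives $\Im s\ge c/2$, and so
\[
|z(t)-z(0)+ts(0)|\le\int_0^t\frac{C\varphi}{\eta}\,\dd t'\le C\varphi\int_1^{N^2}\frac{\dd\eta}\eta\le C\varphi^{3/2}.
\]
For $t\le t_*$ this implies $\eta(t)\ge\Im z_*-C\varphi^{3/2}>\varphi^2/2$. By continuity, the estimate persists up to time $t_*$, which proves the claim about $z(t_*)$.

Under the additional hypotheses, $\eta\ge\varphi^4/2$ on $[0,t_*]$. As long as $|s_2|\le\varphi^3/\eta^2$, the integral in \eqref{eq:s2} is at most $C\varphi^6/\eta(t)^3\le C\varphi^2/\eta(t)^2$. Then \eqref{eq:s2} improves the bound to $|s_2|\le C\varphi^2/\eta^2$. By continuity again, this holds on all of $[0,t_*]$. \qed

\subsection{Proof of Theorem \ref{thm:rig}}

Let $A$ be a large constant and put $z_*=\Gamma+A\varphi^2+\ii\varphi^2$. Start the characteristic at $z(0)=z_*+tS_t(z_*)$. By Lemma \ref{lem:flow}, $s(0)=S_t(z_*)$ and $\cN(0)=\cN_{\sigma_t}(z_*)$, so Proposition \ref{prop:char} applies with $t_*=t$. We use \eqref{eq:Ncount} once for the particles and once for $\sigma_t$. With overwhelming probability,
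\[
\#\{k:x_k(t)\le E(t)\}\ge\cN(t)-C\varphi^2\ge\sigma_t\big((-\infty,\Gamma+A\varphi^2]\big)-C'\varphi^2\ge j+(cA-C')\varphi^2 ,
\]
where the constants do not depend on $A$. For $A$ large the right side exceeds $j$, and so $x_j(t)\le E(t)\le\Gamma+(A+1)\varphi^2$. The same argument with $z_*=\Gamma-A\varphi^2+\ii\varphi^2$ shows that fewer than $j$ particles lie to the left of the corresponding $E(t)$. Hence $x_j(t)\ge\Gamma-(A+1)\varphi^2$. \qed

\end{document}
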